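\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathcal N}
\newcommand{\bSigma}{\boldsymbol\Sigma}
\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\bDelta}{\boldsymbol\Delta}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\dom}{dom}

\title{$\Sigma^1_{n+1}$ and $\Pi^1_n$ mad families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Must there be a $\Pi^1_n$ mad family whenever there is a $\Sigma^1_{n+1}$ one? T\"ornquist proved this for $n=1$. We show that it can fail for each $n\geq 2$, and we find all possible values of the least complexity of a projective mad family.
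\end{abstract}
\maketitle

T\"ornquist \cite{to13} used $\Pi^1_1$ uniformization to turn any $\Sigma^1_2(a)$ mad family into a $\Pi^1_1(a)$ mad family. Whether his theorem holds at the higher projective levels is recorded as an open question by Fischer, Khomskii, Li and Millhouse \cite{fklm}. They obtain a $\bPi^1_n$ mad family from a $\bSigma^1_{n+1}$ one under the hypothesis that every $\bSigma^1_{n+1}$ set is the domain of a function with $\bPi^1_n$ graph. This hypothesis can fail, by work of Kanovei and Lyubetsky discussed in \cite{fklm}. We show that the implication itself can fail, at any given level $n\geq2$, without large cardinals. Mad families are infinite throughout, and boldface classes allow real parameters.

\begin{theorem}\label{main}
Let $n\geq 2$. Each of the following holds in some cardinal preserving generic extension of $L$.
\begin{enumerate}[\rm(a)]
\item There is a $\Delta^1_{n+1}$ mad family, but no $\bPi^1_n$ mad family.
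\item There is a $\Pi^1_n$ mad family, but no $\bSigma^1_n$ mad family.
\end{enumerate}
\end{theorem}

An infinite set lies outside a mad family $A$ exactly when it has infinite intersection with a member of $A$ other than itself. So a $\Sigma^1_n$ mad family is $\Delta^1_n$. There is no $\bSigma^1_1$ mad family \cite{mathias}, and there is a $\Pi^1_1$ one in $L$ \cite{miller}. Together with T\"ornquist's theorem, these facts and Theorem~\ref{main} give a complete classification.

\begin{corollary}
If ZFC is consistent, then the consistent values of the least boldface projective class containing a mad family are exactly
\[
\bPi^1_1,\ \bPi^1_2,\ \bDelta^1_3,\ \bPi^1_3,\ \bDelta^1_4,\ \bPi^1_4,\ \dots
\]
In particular, for $n\geq1$, ZFC proves that a $\bSigma^1_{n+1}$ mad family yields a $\bPi^1_n$ mad family if and only if $n=1$.
\end{corollary}

To prove Theorem~\ref{main} we add a mad family with Hechler's forcing \cite{hechler} and make it definable by a coding which formulas of lower complexity cannot exploit. Simpler mad families are then ruled out by duplicating a name, an idea of Horowitz and Shelah \cite{hosh}. The main difficulty is that the two copies of our own family must remain almost disjoint from each other. The coding uses generic coding areas, as in Hoffelner's work \cite{hoffelner}, and a graph of the kind constructed by Galvin \cite{galvin}. Step~2 is modelled on Robinson's infinite forcing and Steel's retagging \cite{steel}.

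Reals are subsets of $\omega$, and $I(B)$ is the ideal generated by $B$ and the finite sets. An \emph{ultrafilter over} a model $N$ is a non-principal ultrafilter on $\mathcal P(\omega)\cap N$; it need not belong to $N$. Quantifiers over generic extensions are read through the forcing relation. For a name $\dot x$ of a real and a condition $r$, let
\[
\dot x^r=\{j:(\exists r'\leq r)\ r'\Vdash j\in\dot x\}.
\]
Any two members of an ultrafilter have infinite intersection, so a density argument gives:
\begin{itemize}
\item[$(*)$] If $U$ is an ultrafilter over $N$, $\dot x\in N$, and $\dot x^r\in U$ for all $r\leq q$, then two mutually generic values of $\dot x$ below $q$ have infinite intersection.
\end{itemize}

\step{Step 1: Coding.}
Let $T=(2^{<\omega_1})^L$, identified with $\omega_1$ by means of $<_L$. Define a graph $\Gamma$ on $T$ by recursion in $L$. There are no edges below $\omega$. For $\delta\geq\omega$, let $\eta$ be least such that $L_\eta\models\mathrm{ZF}^-$ and $\delta,\Gamma{\restriction}\delta\in L_\eta$. The neighbours of $\delta$ below $\delta$ form the $<_L$-least subset of $\delta$ which is generic over $L_\eta$ for finite approximations. In all our models $\omega_1=\omega_1^L$, so $T$, its enumeration and $\Gamma$ are $\Delta_1$ over $\mathrm{HC}$.

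Let $\C_I$ be the countable support product, in $L$, of copies of $T$ indexed by $I$, and let $\C=\C_{\omega_1}$. This forcing adds no countable sequences of ordinals to $L$. It adds a sequence $\vec X$ of distinct cofinal branches of $T$, which we call \emph{areas}.

\begin{lemma}\label{graph}
In $L[\vec X]$, let $t^\xi$, $\xi<\omega_1$, be pairwise disjoint injective $l$-tuples from $T$, and let $E\subseteq l\times l$. There are $\xi\neq\eta$ such that $t^\xi_i$ and $t^\eta_j$ are adjacent exactly when $(i,j)\in E$.
\end{lemma}

\begin{proof}
The set $\{t^\xi:\xi<\omega\}$ belongs to $L_\delta$ for some countable $\delta$. Choose $t^\eta$ with all entries above $\delta$. Go through these entries in increasing order, each time discarding the tuples $t^\xi$, $\xi<\omega$, whose edges to the current entry are not as prescribed. The set of remaining tuples always belongs to the model over which the neighbours of the next entry are generic. Hence it stays infinite.
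\end{proof}

For a cofinal branch $X$ of $T$ and $k\in\omega$, let $X^k$ consist of the $t\in X$ whose length has the form $\omega\cdot\xi+k$. Code each finite tuple $\sigma$ of reals recursively by an element of $2^\omega$, and let $K_\sigma\subseteq\omega$ be the set of numbers of the finite initial segments of this code. Then $K_\sigma\subseteq K_\tau$ only if $\sigma=\tau$. A \emph{$\sigma$-colouring} is a function $f:X\to\omega$, where $X$ is any cofinal branch, which gives different values to adjacent members of $X^k$ for each $k\in K_\sigma$.

Let $\langle d_{\xi,j}:\xi<\omega_1,\,j<\omega\rangle$ be the canonical almost disjoint family of $L$, and put $y_\xi=\{j:y\cap d_{\xi,j}\text{ is finite}\}$. Let $\Theta(\sigma,y)$ say that, for some $\sigma$-colouring $f:X\to\omega$, each $y_\xi$ codes the pair $(t,f(t))$, where $t\in X$ has length $\xi$. This amounts to a $\Delta_1^{\mathrm{HC}}$ condition on each pair $y_\xi,y_\eta$. So $\Theta$ is $\Pi_1^{\mathrm{HC}}$, and hence $\Pi^1_2$. Given a $\sigma$-colouring, almost disjoint coding \cite{jeso} adds such a $y$ by a $\sigma$-centred forcing of size $\aleph_1$.

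Let $\mathcal X$ be a set of areas. A \emph{label} is a finite partial function into $\omega$ whose arguments are ordinals or pairs $(X,t)$ with $t\in X\in\mathcal X$, and which takes different values at $(X,t)$ and $(X,t')$ whenever $t,t'$ are adjacent members of the same $X^k$. A \emph{coding forcing on} $\mathcal X$ is a poset $P$, with a name $\dot s$ for a partial function from $\mathcal X$ to finite tuples of reals, such that labels $\pi(p)$ can be assigned to a dense set of conditions as follows.
\begin{enumerate}[(C1)]
\item If $\pi(p)\cup\pi(q)$ is a label, then $p$ and $q$ are compatible.
\item If $(X,t)\in\dom\pi(p)$ and $t\in X^k$, then $p$ forces $X\in\dom\dot s$ and $k\in K_{\dot s(X)}$.
\end{enumerate}
The tuples in the range of $s$ are said to be \emph{written}.

A coding forcing remains one in outer models and below any condition. Every $\sigma$-centred poset is a coding forcing which writes nothing. A finite support iteration of coding forcings on pairwise disjoint ground model sets of areas is again a coding forcing, with $s$ the union of the individual functions. Indeed, by induction on the length, densely many $p$ are such that $p{\restriction}\gamma$ decides the label of $p(\gamma)$ for every $\gamma$ in the support. Label such a $p$ by the union of these labels, after making their ordinal arguments disjoint. Then (C2) is clear, and for (C1) one builds a common extension coordinate by coordinate.

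For an area $X$ and a tuple $\sigma$, let $Q(X,\sigma)$ first force with the labels whose arguments lie in $\{X\}\times\bigcup_{k\in K_\sigma}X^k$. This gives a $\sigma$-colouring of $X$ (put the value $0$ elsewhere), and $Q(X,\sigma)$ then adds a real $y$ with $\Theta(\sigma,y)$. It is a coding forcing on $\{X\}$ which writes just $\sigma$.

\begin{lemma}\label{coding}
In $L[\vec X]$, every coding forcing is ccc and forces that $(\exists y)\,\Theta(\sigma,y)$ holds only for written $\sigma$.
\end{lemma}

\begin{proof}
Let $p_\xi$, $\xi<\omega_1$, be labelled conditions, and let $t_\xi\in T$ be distinct. Let $D_\xi$ consist of $t_\xi$ and the members of $T$ occurring in $\pi(p_\xi)$. Thin out so that the following hold.
\begin{itemize}
\item The $D_\xi$ have equal size and form a $\Delta$-system with root $D$, and $t_\xi\notin D$.
\item The sets of areas occurring in the labels form a $\Delta$-system with root $\mathcal Y$.
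\item The domains of the labels form a $\Delta$-system, and the labels have the same restrictions to its root and to $\mathcal Y\times D$.
\end{itemize}
Now $\pi(p_\xi)\cup\pi(p_\eta)$ is a label unless there are $X\in\mathcal Y$ and adjacent $t\in D_\xi\setminus D$, $t'\in D_\eta\setminus D$ with $(X,t)\in\dom\pi(p_\xi)$ and $(X,t')\in\dom\pi(p_\eta)$. By Lemma~\ref{graph} we can choose $\xi\neq\eta$ with no edges between $D_\xi\setminus D$ and $D_\eta\setminus D$. This proves the ccc.

Suppose next that $p$ forces $\dot Y\subseteq T$ to be uncountable and to contain no edge. Choose $p_\xi\leq p$ forcing $t_\xi\in\dot Y$, and thin out as above. We may also assume that $\{X\in\mathcal Y:(X,t_\xi)\in\dom\pi(p_\xi)\}$ does not depend on $\xi$. By Lemma~\ref{graph} there are $\xi\neq\eta$ such that $\{t_\xi,t_\eta\}$ is the only edge between $D_\xi\setminus D$ and $D_\eta\setminus D$. Then $p_\xi$ and $p_\eta$ are incompatible, so the set just mentioned contains some $X$. Fix $k$ with $t_\xi\in X^k$ for uncountably many $\xi$. By the ccc, some $q\leq p$ forces uncountably many of these $p_\xi$ into the generic filter. It forces that $\dot Y\cap X^k$ is uncountable and, by (C2), that $k\in K_{\dot s(X)}$.

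Finally, let $f:X'\to\omega$ be a $\sigma$-colouring in the extension, and let $k\in K_\sigma$. Then $f$ is constant on an uncountable $Y\subseteq (X')^k$, and $Y$ contains no edge. Distinct branches have countable intersection, so the last paragraph shows that $X'\in\dom s$ and $k\in K_{s(X')}$. Thus $K_\sigma\subseteq K_{s(X')}$, and $\sigma=s(X')$.
\end{proof}

\step{Step 2: Predicting projective truth.}
Fix $n\geq2$. The \emph{level} of a tuple $\sigma$ of reals with $1\leq|\sigma|\leq n$ is $n+2-|\sigma|$. Its \emph{children} are the tuples $\sigma^\frown w$. For tuples of level $k\geq3$, define $\Sigma^1_k$ predicates $Z_k$ by
\[
Z_3(\sigma)\iff(\exists y)\,\Theta(\sigma,y),\qquad Z_{k+1}(\sigma)\iff(\exists w)\,\neg Z_k(\sigma^\frown w).
\]
A \emph{marking} is a set of tuples of levels $2,\dots,n$ which never contains both a tuple and one of its children. A mark of level $k\geq3$ will serve as a promise that $Z_k$ fails.

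A \emph{position} is a pair $\N=(N,F)$, where $F\in N$ is a marking and $N$ is either $L$ or a generic extension of $L$ by $\C$ followed by a coding forcing of size at most $\aleph_1$. Such an $N$ satisfies CH. We call $(N',F')$ an \emph{extension} of $(N,F)$ if:
\begin{itemize}
\item $N'=N[\vec X][G]$, where $\vec X$ is $\C$-generic over $N$, and $G$ is generic over $N[\vec X]$ for a coding forcing of size at most $\aleph_1$ on the new areas $\vec X$;
\item $F'\in N'$ is a marking with $F'\cap N=F$;
\item every tuple written by $G$ has level $3$ and has a child in $F'$.
\end{itemize}
By the product lemma, areas added after $G$ can be added before $G$. Since $\C\times\C\cong\C$ and coding forcings can be iterated, extensions are positions, and the extension relation is transitive.

Suppose that $(N_0,F_0)$ and $(N_1,F_1)$ extend $(N,F)$, and that all reals of $N_0\cap N_1$ lie in $N$. Then $(F_0\cup F_1)\cap N_i=F_i$. Moreover $F_0\cup F_1$ is a marking, because a model containing a tuple contains its parent. In particular, two mutually generic extensions have a common extension, namely the product with the marking $F_0\cup F_1$.

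We define when $\N$ \emph{predicts} a formula with parameters in $N$. It predicts a $\Sigma^1_2$ formula if the formula is true in $N$. It predicts a $\Pi^1_k$ formula if it does not predict its negation. For $\psi$ in $\Pi^1_k$, $k\geq2$, it predicts $(\exists w)\psi(w)$ if some extension of $\N$ contains a real $w$ and predicts $\psi(w)$. For each $k$, this is definable in $N$ from $F$.

\begin{lemma}\label{predict}
\begin{enumerate}[\rm(i)]
\item A position $(N,F)$ and its extensions predict the same formulas with parameters in $N$.
\item Let $2\leq k\leq n$. If the markings $F_0,F_1\in N$ agree at levels $\leq k$, then $(N,F_0)$ and $(N,F_1)$ predict the same $\Sigma^1_k$ formulas.
\item Suppose in addition that $k<n$ and that all members of $F_1$ of level $k+1$ lie in $F_0$. If $\psi$ is $\Pi^1_k$ and $(N,F_0)$ predicts $(\exists w)\psi(w)$, then some extension of $(N,F_1)$ with no new marks above level $k$ predicts $\psi(w)$ for some $w$.
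\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction, starting from Shoenfield's theorem. If an extension $\N'$ predicts $(\exists w)\psi(w)$, then so does $\N$, by transitivity. Conversely, if $\N$ predicts it, take an extension predicting $\psi(w)$ which is mutually generic with $\N'$. Their common extension predicts $\psi(w)$ by the induction hypothesis.

Statement (ii) is trivial for $k=2$, and (iii) for $k$ implies (ii) for $k+1$. So it suffices to derive (iii) from (ii). Let $(N',F_0')$ extend $(N,F_0)$ and predict $\psi(w)$. Let $F_1'$ consist of $F_1$ and the members of $F_0'$ of level $\leq k$. Its members of level $\leq k+1$ lie in $F_0'$, and its members of level $\geq k+1$ lie in $F_1$. So $F_1'$ is a marking. It has trace $F_1$ on $N$ and agrees with $F_0'$ at levels $\leq k$. Hence $(N',F_1')$ extends $(N,F_1)$, and it predicts $\psi(w)$ by (ii).
\end{proof}

\step{Step 3: The model.}
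We treat together case (a) with $n\geq2$ and case (b) with $n\geq3$.

Let $A$ be an almost disjoint family, empty or infinite. A condition $h$ of Hechler's forcing $\Hh(A,J)$ consists of $m_h\in\omega$, a finite $u_h\subseteq J$, sets $h(i)\subseteq m_h$ for $i\in u_h$, and a finite \emph{side condition} $v_h\subseteq A$. We put $h'\leq h$ if $m_{h'}\geq m_h$, $u_{h'}\supseteq u_h$, $v_{h'}\supseteq v_h$, $h'(i)\cap m_h=h(i)$ for $i\in u_h$, and the sets $h'(i)\setminus m_h$, $i\in u_h$, are disjoint from each other and from $\bigcup v_h$. In that case let
\[
e(h',h)=\bigcup_{i\in u_h}h'(i)\setminus m_h .
\]
To \emph{pad} $h$ is to increase $m_h$ and change nothing else. Write $\Hh(A)=\Hh(A,\omega_1)$.

The forcing $\Hh(A,J)$ adds sets $\bar a=\{a_i:i\in J\}$ such that $A\cup\bar a$ is almost disjoint. Each $a_i$ has infinite intersection with every ground model set outside $I(A)$. It is a coding forcing which writes nothing: let the label record $m_h$ and the $h(i)$. For disjoint $J,J'$ we have the standard factorization
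\begin{equation}\label{factor}
\Hh(A,J\cup J')\simeq\Hh(A,J)*\Hh(A\cup\bar a,J').
\end{equation}
Indeed, by padding, the pairs $(h,h')$ with $m_h=m_{h'}$ and $v_{h'}=v_h\cup\{\dot a_i:i\in u_h\}$ are dense on the right, and they form a copy of the left side.

The tuples of level $n$ are the pairs. A \emph{state} is a position $(N,F)$ together with a family $A\in N$ as above, such that
\begin{itemize}
\item in case (a), the first entry of each pair in $F$ belongs to $A$;
\item in case (b), the pairs in $F$ are exactly the $(a,a)$ with $a\in A$.
\end{itemize}
A state $(N',F',A')$ is an \emph{admissible extension} of $(N,F,A)$ if it is an extension of the form $N'=N[\vec X,\bar a][G]$, with $A'=A\cup\bar a$. Here $(\vec X,\bar a)$ is $\C\times\Hh(A)$-generic over $N$, and $G$ is generic for a coding forcing of size at most $\aleph_1$ on $\vec X$. This relation is transitive, by \eqref{factor} and the product lemma. We also note:
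\begin{itemize}
\item[$(**)$] If $(N,F,A)$ is a state and $(N',F')$ extends $(N,F)$ without marking new pairs, then some admissible extension of $(N,F,A)$ extends $(N',F')$.
\end{itemize}
To see this, force over $N'$ with $\C\times\Hh(A)$, and in case (b) mark the pairs $(a_i,a_i)$.

Now force over $L$ with $\C_{\omega_2\times\omega_1}\times\Hh(\emptyset,\omega_2\times\omega_1)$. Let $(\vec X_\alpha,\bar a_\alpha)$ be the part of the generic indexed by $\{\alpha\}\times\omega_1$. Let $W_\alpha$ be the extension of $L$ by the parts below $\alpha$, and let $A_\alpha=\bigcup_{\beta<\alpha}\bar a_\beta$. Over $W_{\omega_2}$ we force with a finite support iteration $\langle P_\alpha:\alpha\leq\omega_2\rangle$, with generics $G_\alpha$. Its $\alpha$th iterand is a coding forcing on $\vec X_\alpha$ of size at most $\aleph_1$, belonging to $W_{\alpha+1}[G_\alpha]$. Along the way we define markings $F_\alpha\in N_\alpha=W_\alpha[G_\alpha]$, starting with $F_0=\emptyset$ and taking unions at limits. All choices are made with the canonical wellorders, so the construction up to $\alpha$ takes place in $W_\alpha$. By the product lemma, $(\vec X_\alpha,\bar a_\alpha)$ is $\C\times\Hh(A_\alpha)$-generic over $N_\alpha$. Put $\N_\alpha=(N_\alpha,F_\alpha,A_\alpha)$.

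In case (b) we mark the pairs $(a,a)$, $a\in\bar a_\alpha$, at every stage $\alpha$. Nothing else is done at odd stages. At an even stage $\alpha$ we carry out one of the following tasks, with parameters in $N_\alpha$. The usual bookkeeping ensures that every task is treated cofinally often.
\begin{enumerate}[(T1)]
\item Given are a real $z$, an arithmetical relation $\theta$, and a $\Sigma^1_k$ or $\Pi^1_k$ formula $\psi$ with $2\leq k\leq n$. If some admissible extension of $\N_\alpha$ contains $w,w'$ with $\theta(w,w')$ and predicts $\psi(w,z)$ and $\psi(w',z)$, make $\N_{\alpha+1}$ such an extension.
\item Given is an unmarked tuple $\sigma$ of level between $3$ and $n$, or, in case (a), a tuple $\sigma=(a)$ with $a\in A_\alpha$. Mark a child $\sigma^\frown w$ with $w\notin N_\alpha$. If $\sigma$ has level $3$, also force with $Q(X,\sigma)$ for some $X$ in $\vec X_\alpha$.
\item Given is an ultrafilter $U\in N_\beta$ over some $N_\beta$, $\beta\leq\alpha$. Add an infinite pseudo-intersection of $U$ by the $\sigma$-centred Mathias forcing.
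\end{enumerate}

In (T1) the desired extension is forced by a condition $(c,h,\dot p)$ of some forcing $(\C\times\Hh(A_\alpha))*\dot P$, and we must meet this condition. Split $\omega_1$, in $L$, into $\aleph_1$ uncountable pieces. The part of $(\vec X_\alpha,\bar a_\alpha)$ indexed by any piece is again $\C\times\Hh(A_\alpha)$-generic, and by density one of these parts meets $(c,h)$. Use the first such part to interpret $\dot P$ below $\dot p$, and the name for the marking. Then $\N_{\alpha+1}$ extends the resulting state, so Lemma~\ref{predict}(i) applies.

Each $\N_{\alpha+1}$ is an admissible extension of $\N_\alpha$. By \eqref{factor} and the closure of coding forcings under iteration, $\N_\beta$ is an admissible extension of $\N_\alpha$ whenever $\alpha<\beta<\omega_2$. Let $V=N_{\omega_2}$, $A=A_{\omega_2}$ and $F=F_{\omega_2}$. The model $V$ arises from $L$ by a $\sigma$-closed $\aleph_2$-cc forcing followed by a coding forcing, which is ccc. So cardinals are preserved, and if $\alpha\leq\omega_2$ has uncountable cofinality, every real of $N_\alpha$ lies in an earlier $N_\beta$.

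\begin{lemma}\label{definable}
In $V$, the family $A$ is mad. It is $\Sigma^1_{n+1}$ in case {\rm(a)} and $\Pi^1_n$ in case {\rm(b)}.
\end{lemma}

\begin{proof}
An infinite set in $N_\alpha$ which is almost disjoint from all members of $A_\alpha$ has infinite intersection with the members of $\bar a_\alpha$. So $A$ is mad.

Let $F^*=F\cup\{(a):a\notin A\}$ in case (a), and $F^*=F$ in case (b). Let $\sigma$ have level $k$, where $3\leq k\leq n+1$ in case (a) and $3\leq k\leq n$ in case (b). By (T2) and the definition of a state, $\sigma\notin F^*$ if and only if $\sigma$ has a child in $F$. We claim that this is equivalent to $Z_k(\sigma)$. Let $k=3$. If $\sigma\notin F^*$, then (T2) provides $y$ with $\Theta(\sigma,y)$. If $Z_3(\sigma)$ holds, then $\sigma$ is written by Lemma~\ref{coding}, so it has a child in $F$. The claim for larger $k$ follows by induction. Thus $A=\{a:Z_{n+1}(a)\}$ in case (a), and $A=\{a:\neg Z_n(a,a)\}$ in case (b).
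\end{proof}

\begin{lemma}\label{truth}
For $2\leq k\leq n$, a $\Sigma^1_k$ formula with parameters in $N_\alpha$ is true in $V$ if and only if $\N_\alpha$ predicts it.
\end{lemma}

\begin{proof}
For $k=2$ this is Shoenfield's theorem. Assume the lemma for some $k<n$, and let $\psi$ be $\Pi^1_k$. If $\psi(w)$ is true in $V$, then some later $\N_\beta$ predicts it, so $\N_\alpha$ predicts $(\exists w)\psi(w)$. Conversely, if $\N_\alpha$ predicts $(\exists w)\psi(w)$, then so does $\N_\beta$ at a later stage where (T1) is treated for $\psi$, with $\theta$ trivial. By Lemma~\ref{predict}(iii), some extension of $\N_\beta$ marking no new pairs predicts $\psi(w)$ for some $w$. By $(**)$ an admissible extension does so, and hence $\N_{\beta+1}$ does. Now use the induction hypothesis.
\end{proof}

\step{Step 4: There is no simpler mad family.}
We first show how to duplicate an admissible extension. For conditions in $(\C\times\Hh(A))*\dot P$, padding, side conditions and $e(r',r)$ refer to the $\Hh(A)$-coordinate.

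\begin{lemma}\label{dup}
Let $\N=(N,F,A)$ be any state. Suppose that $q\in\Q=(\C\times\Hh(A))*\dot P$ forces that $\Q$, with a given name for a marking, yields an admissible extension $\N_{\dot g}$. Let $g\ni q$ be generic, and let $\bar a$ be the family it adds. Then some forcing in $N[g]$ adds a filter $g'\ni q$, $\Q$-generic over $N$, with these properties.
\begin{enumerate}[\rm(i)]
\item The forcing has a dense set of conditions $(r,v)$, where $r\leq q$ and $v\subseteq\bar a$ is finite. Such a condition forces $r\in g'$. If $r'\leq r$ and $e(r',r)\cap\bigcup v=\emptyset$, then $(r',v)\leq(r,v)$.
\item All reals of $N[g]\cap N[g']$ lie in $N$.
\item Some admissible extension of $\N$ extends both $\N_g$ and $\N_{g'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Force over $N[g]$ with $\C\times\Hh(A\cup\bar a)$, obtaining $(\vec X',\bar a')$. By \eqref{factor}, this pair is $\C\times\Hh(A)$-generic over $N$. So it interprets $\dot P$, and we force next with that poset. We do all this below $q$. The condition $(r,v)$ is $r$ with $v$ added to its side condition, and (i) follows from the definition of the order.

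For (ii), let $\dot x\in N$ be a $\Q$-name for a real not in $N$. Suppose that $(r,v)$ forces $\dot x[g']$ to equal a given real of $N[g]$. Work in $N$. For each $m$, pad $r$ beyond $m$, and choose two further extensions $r_0,r_1$ which disagree on some statement $j\in\dot x$. The finite set $e_m=e(r_0,r)\cup e(r_1,r)$ is disjoint from $m$. Since $\bar a$ is generic over $N$, padding shows that some $e_m$ is disjoint from $\bigcup v$. For this $m$, both $(r_0,v)$ and $(r_1,v)$ extend $(r,v)$, a contradiction.

For (iii), note that the final model is obtained from $N$ by adding $\vec X,\vec X'$ with $\C\times\C$, adding $\bar a,\bar a'$ with $\Hh(A,\omega_1\sqcup\omega_1)$, and then forcing with the product of the two interpretations of $\dot P$. This description is symmetric in $g$ and $g'$. So the model has the required form over each of $N$, $N[g]$ and $N[g']$. Give it the family $A\cup\bar a\cup\bar a'$ and the union of the two markings, which is a marking with the correct traces by (ii).
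\end{proof}

Suppose now that $B=\{x:\psi(x,z)\}$ is a mad family in $V$, where $\psi$ is $\Pi^1_n$ in case (a) and $\Sigma^1_n$ in case (b). For a position $\N$ containing $z$, let $B^\N$ be the set of $x$ for which $\N$ predicts $\psi(x,z)$. By Lemma~\ref{truth}, $B\cap N_\alpha=B^{\N_\alpha}\in N_\alpha$ once $z\in N_\alpha$. Let $\alpha_0$ be a stage at which (T1) is treated for $\psi$, $z$ and the relation ``$w\neq w'$ and $w\cap w'$ is infinite''. Since $B$ is almost disjoint, no extension as in (T1) existed. By transitivity:
\begin{itemize}
\item[$(\dagger)$] If $\alpha\geq\alpha_0$ and $\N'$ is an admissible extension of $\N_\alpha$, then distinct members of $B^{\N'}$ have finite intersection.
\end{itemize}

\begin{claim}\label{cover}
If $\alpha\geq\alpha_0$, then $I(B)\cap N_\alpha=I(B\cap N_\alpha)\cap N_\alpha$.
\end{claim}

\begin{proof}
Let $Y\in I(B)\cap N_\alpha$, and let $x_1,\dots,x_l$ be the members of $B$ having infinite intersection with $Y$. They almost cover $Y$, and they lie in some $N_\beta=N_\alpha[g]$. Suppose that $x_1\notin N_\alpha$. Apply Lemma~\ref{dup} with a condition $q\in g$ forcing that $\dot x_1\in B^{\N_{\dot g}}\setminus N_\alpha$ and that $\dot x_1\cap Y$ is infinite. Then $\dot x_1[g']$ has infinite intersection with some $x_i$, and it differs from $x_i$ by (ii). By (iii) and Lemma~\ref{predict}(i), this contradicts $(\dagger)$.
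\end{proof}

\begin{claim}\label{positive}
Let $\beta\geq\alpha_0$ be odd, and let $U$ be an ultrafilter over $N_\beta$ disjoint from $I(B)$. Let $\dot Y\in N_\beta$ be a $\C\times\Hh(A_\beta)$-name such that $\dot Y^r\in U$ for every $r$. Then its value $Y\in N_{\beta+1}$ is not in $I(B)$.
\end{claim}

\begin{proof}
As $\beta$ is odd, $N_{\beta+1}=N_\beta[g]$ with $g$ generic for $\C\times\Hh(A_\beta)$. We have
\[
B\cap N_{\beta+1}\subseteq B^{(N_\beta[g],F_\beta)}.
\]
In case (a) this holds because $F_{\beta+1}=F_\beta$. In case (b) the two markings differ only by the new pairs, and we use Lemma~\ref{predict}(iii) with $k=n-1$.

Suppose that $Y\in I(B)$. By Claim~\ref{cover} at $\beta+1$, there are $m\in\omega$, names $\dot x_1,\dots,\dot x_l$ and a condition $q$ forcing
\[
\dot Y\subseteq m\cup\dot x_1\cup\dots\cup\dot x_l\quad\text{and}\quad \dot x_1,\dots,\dot x_l\in B^{(N_\beta[\dot g],F_\beta)}.
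\]
There are $i$ and $q'\leq q$ such that $\dot x_i^r\in U$ for all $r\leq q'$. For otherwise $l$ successive extensions give $r\leq q$ with $\dot x_i^r\notin U$ for all $i$, and then $\dot Y^r\notin U$.

Let $g_0,g_1\ni q'$ be mutually generic over $N_\beta$. The position $(N_\beta[g_0,g_1],F_\beta)$ extends $\N_\beta$ and both positions $(N_\beta[g_j],F_\beta)$. By $(**)$, it is extended by an admissible extension of $\N_\beta$. The sets $\dot x_i[g_0]$ and $\dot x_i[g_1]$ have infinite intersection by $(*)$, so they are equal by $(\dagger)$. Hence $q'$ decides $\dot x_i$ completely, as the set $x=\dot x_i^{q'}\in U$. By Lemma~\ref{predict}(i), $x\in B^{\N_\beta}\subseteq B$, a contradiction.
\end{proof}

\begin{claim}\label{ultra}
Let $\alpha=\alpha_0+\omega_1$. There is an ultrafilter $U\in N_\alpha$ over $N_\alpha$, disjoint from $I(B)$, with the following property. Suppose that $\vec E=\langle E_j:j\in\omega\rangle\in N_\alpha$ is a sequence of families of finite subsets of $\omega$, and that
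\begin{equation}\label{large}
\{j:(\exists e\in E_j)\ e\cap d=\emptyset\}\in U\quad\text{for all }d\in I(A_\alpha)\cap N_\alpha.
\end{equation}
Then there is $a\in A_\alpha$ such that, for all $m$,
\[
Y(\vec E,a,m)=\{j:(\exists e\in E_j)\ e\subseteq a\setminus m\}\in U.
\]
\end{claim}

\begin{proof}
Work in $N_\alpha$, which contains $I(B)\cap N_\alpha$ by Claim~\ref{cover}. For odd $\beta\in[\alpha_0,\alpha)$ we choose increasing ultrafilters $U_\beta$ over $N_\beta$, disjoint from $I(B)$. We can begin because $\omega\notin I(B)$. After a limit we extend the union of the earlier ultrafilters.

Given $U_\beta$, let $a$ be the first member of $\bar a_\beta$. Consider the sets $Y(\vec E,a,m)$, where $m\in\omega$ and $\vec E\in N_\beta$ satisfies \eqref{large} with $U_\beta,A_\beta,N_\beta$ in place of $U,A_\alpha,N_\alpha$. Let $Y$ be the intersection of a set $Y_0\in U_\beta$ with finitely many of them, and let $\dot Y$ be its natural name. We check that $\dot Y^r\in U_\beta$ for every $r=(c,h)$. We may assume that $u_h$ contains the index of $a$ and that $m_h$ exceeds the finitely many $m$ involved. Put $d=m_h\cup\bigcup v_h$. For $U_\beta$-almost all $j\in Y_0$, each of the finitely many families $E_j$ involved has a member disjoint from $d$. We can extend $h$ by putting these members into $a$, and this forces $j\in\dot Y$.

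By Claim~\ref{positive}, $Y\notin I(B)$. So we can choose $U_{\beta+2}\supseteq U_\beta$ containing all the sets considered. Every real of $N_\alpha$ appears at an earlier stage, so $U=\bigcup_\beta U_\beta$ is as required.
\end{proof}

We can now reach a contradiction. Fix $\alpha$ and $U$ as in Claim~\ref{ultra}. By (T3), $U$ has an infinite pseudo-intersection in $V$. Since $B$ is mad, some $x\in B$ therefore has infinite intersection with every member of $U$. As $x\notin U$, we have $x\notin N_\alpha$. Choose $\beta$ with $x\in N_\beta=N_\alpha[g]$, and a name $\dot x\in N_\alpha$ for $x$. Apply Lemma~\ref{dup} with a condition $q\in g$ forcing that $\dot x\in B^{\N_{\dot g}}$ and that $\dot x$ has infinite intersection with every member of $U$. Note that $\dot x^r\in U$ for all $r\leq q$. The set $x'=\dot x[g']$ differs from $x$, by Lemma~\ref{dup}(ii). So $(\dagger)$ is contradicted once we show that $x\cap x'$ is forced to be infinite.

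Let $(r,v)$ be a condition as in Lemma~\ref{dup}(i), and let $l\in\omega$. In $N_\alpha$, define
\[
E_j=\{e(r',r):r'\leq r\text{ and }r'\Vdash j\in\dot x\}.
\]
Let $d\in I(A_\alpha)\cap N_\alpha$. By padding $r$ and enlarging its side condition, we get $r_d\leq r$ such that $e(r',r)\cap d=\emptyset$ for all $r'\leq r_d$. So $E_j$ has a member disjoint from $d$ for each $j\in\dot x^{r_d}$, and \eqref{large} holds. Let $a\in A_\alpha$ be given by Claim~\ref{ultra}. The members of $v$ are almost disjoint from $a$, so $a\cap\bigcup v\subseteq m$ for some $m$. Since $Y(\vec E,a,m)\in U$, this set contains some $j\in x$ with $j>l$. Thus there is $r'\leq r$ which forces $j\in\dot x$ and satisfies $e(r',r)\subseteq a\setminus m$. Then $(r',v)$ extends $(r,v)$ and forces $j\in x\cap x'$, as required.

Together with Lemma~\ref{definable}, this proves (a) for $n\geq2$ and (b) for $n\geq3$.

\step{Step 5: Case {\rm(b)} for $n=2$.}
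Run the iteration of Step~3 without markings, keeping (T3) and replacing the other tasks by the following one. It is carried out exactly once for each $a\in A$. Take distinct new areas $X_0,X_1,\dots$ and force with the finite support iteration whose $i$th iterand is $Q(X_i,(a,y_0,\dots,y_{i-1}))$, where $y_i$ is the coding real added by the $i$th iterand. As before, $A$ is mad. The set
\[
R=\{(a,\langle y_i:i\in\omega\rangle):(\forall i)\ \Theta((a,y_0,\dots,y_{i-1}),y_i)\}
\]
is $\Pi^1_2$, and by Lemma~\ref{coding} it is the graph of a function with domain $A$. Now use T\"ornquist's construction \cite{to13}. Code $\langle y_i:i\in\omega\rangle$ by one real $y$, and split $a$ into $a^0$ and $a^1$ by putting its $j$th element into $a^0$ exactly when $j\in y$. The sets $(\{i\}\times a)\cup(\{2\}\times a^i)$, for $i<2$ and $(a,y)\in R$, form a mad family on $3\times\omega$. The pair $(a,y)$ can be computed from either set, so this family is $\Pi^1_2$.

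Let $B$ be an infinite almost disjoint family which is $\Sigma^1_2(z)$, with $z\in N_\alpha$. By Shoenfield's theorem, $B\cap N_\alpha$ is an infinite member of $N_\alpha$, and the definition of $B$ gives an almost disjoint family in every generic extension of $N_\alpha$. Take an ultrafilter $U\in N_\alpha$ over $N_\alpha$ which is disjoint from $B$. If $B$ were mad, then by (T3) some $x\in B\setminus N_\alpha$ would have infinite intersection with all members of $U$. Take a name for $x$ over $N_\alpha$ and a condition forcing this. By $(*)$, two mutually generic values of the name would be distinct members of $B$ with infinite intersection. This is impossible, and Theorem~\ref{main} is proved.\qed

\begin{remark}
The case $n=2$ of (b) is included only for completeness. Models with a $\Pi^1_2$ mad family and large continuum go back to Friedman and Zdomskyy \cite{frzd}. Fischer, Schrittesser and Weinert \cite{fsw} obtain a $\bPi^1_2$ mad family from BPFA and an anti-large cardinal assumption, and $\mathrm{MA}_{\aleph_1}$ excludes $\bSigma^1_2$ mad families \cite{to18}.
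\end{remark}

\begin{remark}
Collapsing the continuum to $\aleph_1$ by $\sigma$-closed forcing adds no reals, so (a) and (b) are also consistent with CH. The family $A$ in (a) is even $\omega$-mad: countably many sets outside $I(A)$ lie in some $N_\alpha$, and any member of $\bar a_\alpha$ has infinite intersection with all of them. Finally, one model per level is necessary. A $\bSigma^1_{n+1}$ mad family is $\bPi^1_{n+1}$, so in any given model the implication fails for at most one $n$.
\end{remark}

\end{document}
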